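\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\PCSP}{PCSP}
\DeclareMathOperator{\Pol}{Pol}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\I}{\mathbb I}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\LOW}{\mathrm{LOW}}
\newcommand{\ARITH}{\mathrm{ARITH}}
\newcommand{\MAX}{\mathrm{MAX}}
\newcommand{\MIN}{\mathrm{MIN}}
\newcommand{\AT}{\mathrm{AT}}
\newcommand{\THR}{\mathrm{THR}}
\newcommand{\ip}[2]{\langle #1\,|\,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
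\theoremstyle{definition}
\newtheorem*{condition}{Condition}

\title{A short proof of the dichotomy for linear threshold PCSPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Banakh and Kozik: a Boolean Promise Constraint Satisfaction Problem (PCSP) whose polymorphisms are linear threshold functions is solvable in polynomial time or NP-hard. We recover the full classification, including the criterion for tractability and the list of tractable minions.

The original hardness argument uses canonical presentations of threshold functions and a layered version of smooth Label Cover. We need neither. A separating hyperplane gives a single distribution on the coordinates of a polymorphism that is correlated with all of its weight vectors. Soundness for bipartite smooth Label Cover then follows from the triangle inequality.
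\end{abstract}

\section{Introduction}

A constraint satisfaction problem (CSP) asks for values of variables that obey a list of local constraints. If the constraints come from a fixed finite relational structure, the problem is in P or is NP-complete. Schaefer~\cite{Schaefer} proved this for two-element domains, and Bulatov~\cite{Bulatov} and Zhuk~\cite{Zhuk} for all finite domains. The answer is determined by the polymorphisms of the structure, that is, by the operations which combine solutions into solutions.

In a Promise CSP (PCSP)~\cite{AGH,BG} each constraint has a strict form and a relaxed form. The strict instance is promised to be solvable, and the task is to solve the relaxed one. Polymorphisms still determine the complexity~\cite{BG,BBKO}, but even the analog of Schaefer's theorem is open. Two lines of work bear on it:
\begin{enumerate}
\item finding conditions on polymorphisms that imply NP-hardness, and
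\item classifying natural families of Boolean templates.
\end{enumerate}
Banakh and Kozik~\cite{BK} advanced both. They introduced a new hardness condition and used it to classify the templates with linear threshold polymorphisms. The purpose of this paper is to show that their classification has a much shorter proof.

\subsection{Hardness conditions}

Hardness proofs for PCSPs usually decode each polymorphism $f$ to a bounded set of its coordinates. The decoding has to be consistent with passing from $f$ to a minor $f^\pi$, where the map $\pi$ identifies coordinates. The \emph{multiple choice} condition~\cite{AGH,BG,BBKO} requires the image under $\pi$ of the set chosen for $f$ to meet the set chosen for $f^\pi$. The \emph{layered} condition of Brandts, Wrochna and \v{Z}ivn\'y~\cite{BWZ} requires such a meeting only somewhere along each long chain of minors. The \emph{injective layered} condition of~\cite{BK} requires it only for chains that are injective on the chosen coordinates. Its hardness proof adds layers to Khot's smooth Label Cover~\cite{Khot}.

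We decode to probability distributions and take only one minor. Call a random map $\pi:[n]\to[m]$ \emph{$\delta$-smooth} if $\Pr[\pi(i)=\pi(i')]\le\delta$ for all $i\ne i'$.

\begin{condition}[Smooth choice]
There are $\delta,\gamma>0$ and, for each polymorphism $f$, two distributions $\lambda_f,\mu_f$ on the coordinates of $f$, with the following property. For every $f$ and every $\delta$-smooth random minor map $\pi$ defined on its coordinates,
\[
\mathop{\mathbb E}_{\pi}\ \Pr_{i\sim\lambda_f,\ j\sim\mu_{f^\pi}}\bigl[\pi(i)=j\bigr]\ \ge\ \gamma ,
\]
where $i$ and $j$ are independent given $\pi$.
\end{condition}

\noindent The condition is not a new idea: it is the usual soundness requirement of a reduction from smooth Label Cover. Such reductions have been applied to halfspaces by Feldman, Guruswami, Raghavendra and Wu~\cite{FGRW}, and to geometric problems in~\cite{GRSW}. Our contribution is a very short verification of the condition for threshold polymorphisms.

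\subsection{Boolean templates}

Dichotomies are known for symmetric Boolean templates~\cite{BG,FKOS} and, under the Rich 2-to-1 Conjecture, for templates with monotone polymorphisms~\cite{BGS}. We are concerned with the following one, stated precisely as Theorem~\ref{thm:main}.

\begin{theorem}[Banakh and Kozik~\cite{BK}]
If all polymorphisms of a Boolean template $(\A,\B)$ are linear threshold functions, then $\PCSP(\A,\B)$ is solvable in polynomial time or NP-hard.
\end{theorem}

\noindent Michno~\cite{Michno} later obtained a dichotomy for polynomial threshold functions of bounded degree with non-negative coefficients. Banakh and Michno~\cite{BM} studied unate and polynomial threshold functions, with hardness conditional on the Rich 2-to-1 Conjecture. Neither result contains the theorem above, which is unconditional and allows weights of both signs. We know of no proof of it other than the original one.

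The hard templates are those in which every weight vector of every polymorphism has an entry carrying a fixed fraction of the total weight. There are two obstacles to decoding such entries. One function has many weight vectors, and their heavy entries may differ. Moreover, weights of opposite signs can cancel in a minor. In~\cite{BK} these obstacles are overcome with a preorder on coordinates and canonical presentations (Proposition~5.3 and Appendix~C there), an analysis of dominating sets under injective minors (Theorem~4.3 and Claim~5.5), and layered smooth Label Cover (Appendix~B).

We replace this machinery with two steps.
\begin{itemize}
\item The normalized vectors of absolute weights of a function form a convex set. A separating hyperplane therefore gives one distribution that works for all weight vectors at once (Section~\ref{sec:hardtool}).
\item With that distribution, the probability of agreement is at least a constant times the total weight left in the minor. So it is enough that one heavy entry escapes cancellation on average, and smoothness guarantees this (Section~\ref{sec:hardness}).
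\end{itemize}
On the tractable side we keep the limit argument of~\cite{BK}, but replace its grouping of coordinates with a random minor. Random minors are a familiar tool here; see~\cite{BGS,Michno,BM}.

No statement of~\cite{BK} is used in the proof. We rely on the NP-hardness of ordinary gap Label Cover, the separation theorem for convex sets, and polynomial-time algorithms for linear programs and for linear equations over $\mathbb Z$. The two appendices contain the standard reductions and algorithms, with proofs.

\section{Preliminaries and notation}

We write $[n]=\{1,\dots,n\}$. All relational structures have a finite universe and finitely many relations. A \emph{template} is a pair $(\A,\B)$ of structures of the same signature with a homomorphism $\A\to\B$. The \emph{search} version of $\PCSP(\A,\B)$ asks for a homomorphism $\I\to\B$, given a structure $\I$ that maps to $\A$. The \emph{decision} version asks to distinguish $\I\to\A$ from $\I\not\to\B$. As in~\cite{BK}, we give algorithms for search and prove hardness for decision.

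A \emph{polymorphism} is a homomorphism $\A^n\to\B$ with $n\ge1$, and $\Pol(\A,\B)$ is the set of all polymorphisms. For an $n$-ary $f$ and a map $\pi:[n]\to[m]$, the \emph{minor} $f^\pi$ is
\[
f^\pi(x_1,\dots,x_m)=f(x_{\pi(1)},\dots,x_{\pi(n)}).
\]
A \emph{minion} is a set of functions closed under minors; $\Pol(\A,\B)$ is always one.

\subsection{Boolean notation}

A template is \emph{Boolean} if both universes are $\{0,1\}$. A Boolean function is \emph{idempotent} if $f(0,\dots,0)=0$ and $f(1,\dots,1)=1$. Minors of idempotent functions are idempotent.

For $a\in\R^n$ put $\ip ax=\sum_i a_ix_i$ and $\abs a=(\abs{a_1},\dots,\abs{a_n})$. A pair $(a,t)$ is a \emph{presentation} of $f:\{0,1\}^n\to\{0,1\}$ if
\[
f(x)=1\iff \ip ax>t .
\]
We then call $a$ a \emph{weight vector} of $f$. The functions that have a presentation are the \emph{linear threshold functions}, and we denote their set by $\ARITH$. For $\pi:[n]\to[m]$, let $\pi(a)\in\R^m$ have entries $\pi(a)_j=\sum_{i:\pi(i)=j}a_i$.

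\begin{observation}\label{obs:basic}
Let $(a,t)$ be a presentation of $f$.
\begin{enumerate}
\item Positive multiples and sums of weight vectors of $f$ are weight vectors of $f$.
\item The pair $(\pi(a),t)$ is a presentation of $f^\pi$.
\item The vector $-a$ is a weight vector of $1-f$.
\item If $f$ does not depend on coordinate $j$, then the vector $a'$ obtained from $a$ by negating $a_j$ is a weight vector of $f$.
\end{enumerate}
\end{observation}
\begin{proof}
For~1, scale or add the thresholds as well. Item~2 is a substitution. For~3, increase $t$ slightly so that $\ip ax\neq t$ for all $x$; then $(-a,-t)$ presents $1-f$. For~4, let $x'$ be $x$ with the $j$-th bit flipped. Then $f(x)=f(x')$ and $\ip a{x'}=\ip{a'}x+a_j$, so $(a',t-a_j)$ presents $f$.
\end{proof}

The classification involves the following minions:
\begin{itemize}
\item the two \emph{constant} minions, consisting of the constant $0$ and the constant $1$ functions;
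\item $\MAX$ and $\MIN$, generated by the maxima and by the minima of all arities;
\item $\AT$, generated by the functions that equal $1$ iff $x_1-x_2+x_3-\dots+x_{2m+1}>0$;
\item $\THR_t$ for real $0<t<1$, generated by the functions that equal $1$ iff $x_1+\dots+x_m>tm$, over all $m$ with $tm\notin\mathbb Z$.
\end{itemize}
For rational $t$, the arities in the last item include those coprime to the denominator of $t$, which are the ones used in~\cite{BK}. The \emph{negation} of a minion consists of the functions $1-f$ for $f$ in the minion.

\section{The main results}

We first record the standard reduction, which is proved in Appendix~\ref{app:LC}.

\begin{theorem}\label{thm:smooth}
If $\Pol(\A,\B)$ satisfies the smooth choice condition, then the decision version of $\PCSP(\A,\B)$ is NP-hard.
\end{theorem}

The dividing line for a minion $\M\subseteq\ARITH$ is
\begin{equation}\tag*{$\LOW$}
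\text{for every $\varepsilon>0$, some $f\in\M$ has a weight vector $a$ with }\norm a_\infty\le\varepsilon\norm a_1 .
\end{equation}

\begin{theorem}[{\cite[Theorem 3.2]{BK}}]\label{thm:main}
Let $(\A,\B)$ be a Boolean template with $\Pol(\A,\B)\subseteq\ARITH$.
\begin{itemize}
\item If $\Pol(\A,\B)$ satisfies $\LOW$, then it includes a constant minion, $\MIN$, $\MAX$, $\AT$, some $\THR_t$, or the negation of one of these. In this case the search version of $\PCSP(\A,\B)$ is solvable in polynomial time.
\item Otherwise the decision version of $\PCSP(\A,\B)$ is NP-hard.
\end{itemize}
\end{theorem}

\noindent The proof occupies Sections~\ref{sec:tools} and~\ref{sec:proof}. The next two examples illustrate the obstacles mentioned in the introduction and are not needed for it.

\subsection{Example 1: many presentations}

For every $\eta>0$, both $(1,\eta)$ and $(\eta,1)$ are weight vectors of $\max(x_1,x_2)$. Coordinates sampled in proportion to these two vectors agree with probability $2\eta/(1+\eta)^2$, which can be arbitrarily small. So we cannot take both $\lambda_f$ and $\mu_f$ from arbitrary presentations. The uniform distribution, on the other hand, agrees with each of the two samples with probability $1/2$. Lemma~\ref{lem:mu} finds such a distribution in general.

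\subsection{Example 2: cancellation}

Consider the function presented by $\bigl((1,2,-2,4,-4,\dots,2^m,-2^m),0\bigr)$. Identifying its last $2m$ coordinates cancels their weights, and leaves a projection onto a coordinate that had an exponentially small share of the weight. Banakh and Kozik~\cite[Section 3.2]{BK} show that these functions generate a minion in which the layered condition fails. They also remark that smoothness without layers suffices for this particular minion. We will see that it suffices whenever $\LOW$ fails.

\section{Weight vectors (towards Theorem~\ref{thm:main})}\label{sec:tools}

This section provides one tool for each half of the theorem. Distributions on $[m]$ are treated as vectors in $\R^m$.

\subsection{The ``tractable'' case}

Small weights can be distributed among the coordinates of a minor in almost any prescribed proportions.

\begin{lemma}\label{lem:group}
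Let $a\in\R^n$ have positive entries summing to $p$ and negative entries summing to $-q$. For all distributions $\alpha,\beta$ on $[m]$ there is $\pi:[n]\to[m]$ with
\[
\norm{\pi(a)-(p\alpha-q\beta)}_2^2\le\norm a_\infty\norm a_1 .
\]
\end{lemma}
\begin{proof}
Choose the values $\pi(i)$ independently, from $\alpha$ if $a_i\ge0$ and from $\beta$ otherwise. Let $e_1,\dots,e_m$ be the standard basis. Then $\pi(a)=\sum_i a_ie_{\pi(i)}$ is a sum of independent random vectors and has mean $p\alpha-q\beta$. Variances add, so the left-hand side has expectation at most $\sum_i a_i^2\le\norm a_\infty\norm a_1$.
\end{proof}

\subsection{The ``hard'' case}\label{sec:hardtool}

The next lemma exchanges two quantifiers. If each weight vector has a heavy coordinate of its own, then one random coordinate is heavy on average for all of them.

\begin{lemma}\label{lem:mu}
Let $g\in\ARITH$ be $m$-ary and let $\varepsilon>0$. Suppose that $\norm b_\infty>\varepsilon\norm b_1$ for every weight vector $b$ of $g$. Then there is a distribution $\mu$ on $[m]$ such that
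\[
\sum_j\mu_j\abs{b_j}\ \ge\ \varepsilon\norm b_1\qquad\text{for every weight vector $b$ of $g$.}
\]
\end{lemma}
\begin{proof}
The assumption excludes $b=0$, so we may normalize weight vectors. Put
\[
P=\{\,\abs b : b\text{ is a weight vector of $g$ and }\norm b_1=1\,\}.
\]
We check that $P$ is convex. Let $b,c$ be normalized weight vectors of $g$. If $b_jc_j<0$, then $g$ is both non-decreasing and non-increasing in coordinate $j$, and so does not depend on it. By Observation~\ref{obs:basic}(4) we can negate $c_j$, which leaves $\abs c$ unchanged. We may thus assume $b_jc_j\ge0$ for all $j$. For $0<\theta<1$, the weight vector $\theta b+(1-\theta)c$ then has absolute value $\theta\abs b+(1-\theta)\abs c$, which therefore lies in $P$.

By assumption $P$ is disjoint from the cube $[-\varepsilon,\varepsilon]^m$. Two disjoint non-empty convex subsets of $\R^m$ are weakly separated by a hyperplane~\cite[Theorem 11.3]{Rockafellar}. So there is $w$ with $\norm w_1=1$ such that, for all $u\in P$,
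\[
\ip wu\ \ge\ \max_{z\in[-\varepsilon,\varepsilon]^m}\ip wz\ =\ \varepsilon .
\]
The vectors in $P$ are non-negative, so $\mu=\abs w$ also satisfies $\ip\mu u\ge\varepsilon$ on $P$.
\end{proof}

\section{A proof of Theorem~\ref{thm:main}}\label{sec:proof}

Throughout this section $\M=\Pol(\A,\B)\subseteq\ARITH$.

\subsection{Tractability of Theorem~\ref{thm:main}}

Assume that $\LOW$ holds. If $\M$ contains a constant function, then it includes the corresponding constant minion, and a constant map solves every instance that satisfies the promise. Suppose it does not. Then there are $f_k\in\M$ with presentations $(a^k,t_k)$ such that $\norm{a^k}_1=1$ and $\norm{a^k}_\infty\to0$.

The unary minor of each $f_k$ is $x$ or $1-x$. After passing to a subsequence it is the same for all $k$. If it is $1-x$, swap $0$ and $1$ in $\B$. This gives an equivalent problem and negates all polymorphisms, so by Observation~\ref{obs:basic}(3) we may assume that every $f_k$ is idempotent.

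Let the positive entries of $a^k$ sum to $p_k$ and the negative ones to $-q_k$. Then $p_k+q_k=1$, and idempotency says that $0\le t_k<p_k-q_k$. Passing to a subsequence again, we get $(p_k,q_k,t_k)\to(p,q,\tau)$ with $p+q=1$ and $0\le\tau\le p-q$.

\begin{claim}\label{cl:limit}
For every $m$ and all distributions $\alpha,\beta$ on $[m]$ there is an idempotent $m$-ary $g\in\M$ with
\[
g(x)=\begin{cases}1&\text{if }\ip{p\alpha-q\beta}{x}>\tau,\\ 0&\text{if }\ip{p\alpha-q\beta}{x}<\tau.\end{cases}
\]
\end{claim}
\begin{proof}
Lemma~\ref{lem:group} gives $m$-ary minors of the $f_k$ whose presentations converge to $(p\alpha-q\beta,\tau)$. There are finitely many inputs $x$, so the minor of $f_k$ works for large $k$.
\end{proof}

Suppose first that $p>q$, and put $t=\tau/(p-q)\in[0,1]$. Apply the claim with $\alpha$ and $\beta$ uniform. The function $g$ equals $1$ when $\sum_ix_i>tm$ and $0$ when $\sum_ix_i<tm$. If $0<t<1$, this gives $\THR_t\subseteq\M$. If $t=0$ or $t=1$, idempotency determines the one remaining value, and we get $\MAX\subseteq\M$ or $\MIN\subseteq\M$ respectively.

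Now suppose that $p=q=1/2$, so that $\tau=0$. Apply the claim in arity $2m+1\ge3$, with $\alpha$ uniform on the $m+1$ odd positions and $\beta$ uniform on the $m$ even positions. If $x$ has $u$ ones in odd positions and $v$ ones in even positions, then $\ip{p\alpha-q\beta}x$ has the sign of $m(u-v)-v$. For $u>v$ this number is positive unless $x=(1,\dots,1)$. For $u\le v$ it is negative unless $x=(0,\dots,0)$. Since $g$ is idempotent, $g(x)=1$ iff $u>v$. Hence $\AT\subseteq\M$.

In each case the search problem is solved by a known algorithm (Proposition~\ref{prop:alg}). This proves the first item of the theorem.

\subsection{Hardness of Theorem~\ref{thm:main}}\label{sec:hardness}

Assume that $\LOW$ fails. Then there is $\varepsilon>0$ such that $\norm a_\infty>\varepsilon\norm a_1$ for every weight vector $a$ of every member of $\M$. We verify the smooth choice condition with $\delta=\varepsilon/2$ and $\gamma=\varepsilon^2/2$.

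For each $f\in\M$, fix any weight vector $a$ with $\norm a_1=1$ and put $\lambda_f=\abs a$. Let $\mu_f$ be the distribution given by Lemma~\ref{lem:mu}.

Consider one such $f$ and $a$, and pick a coordinate $h$ with $\abs{a_h}>\varepsilon$. Let $\pi$ be any minor map, and write $\mu=\mu_{f^\pi}$. The vector $b=\pi(a)$ is a weight vector of $f^\pi$, so
\begin{align*}
\Pr_{i\sim\lambda_f,\ j\sim\mu}\bigl[\pi(i)=j\bigr]
&=\sum_j\mu_j\sum_{i:\pi(i)=j}\abs{a_i}
\ \ge\ \sum_j\mu_j\abs{b_j}
\ \ge\ \varepsilon\norm b_1\\
&\ge\ \varepsilon\abs{b_{\pi(h)}}
\ \ge\ \varepsilon\Bigl(\abs{a_h}-\sum_{i\ne h:\ \pi(i)=\pi(h)}\abs{a_i}\Bigr).
\end{align*}
The second inequality is Lemma~\ref{lem:mu}; the first and the last are the triangle inequality. If $\pi$ is random and $\delta$-smooth, each $i\neq h$ enters the final sum with probability at most $\delta$. That sum then has expectation at most $\delta\norm a_1=\delta$, so the expected agreement is at least $\varepsilon(\varepsilon-\delta)=\gamma$.

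By Theorem~\ref{thm:smooth}, $\PCSP(\A,\B)$ is NP-hard. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Conclusions}

The linear threshold dichotomy needs neither layers nor a canonical presentation. Its hardness half follows from the convexity of the set of absolute weight vectors and from the survival of one heavy weight under a smooth minor. The other results of~\cite{BK}, namely the injective layered condition for general templates and its separation from the layered condition, are of independent interest and are not addressed here.

Our proof still depends on the PCP theorem, so it does not answer the question in~\cite{BK} of whether a combinatorial argument suffices. It would also be interesting to know whether an analog of Lemma~\ref{lem:mu} gives unconditional hardness for polynomial threshold functions with coefficients of both signs.

\appendix

\section{Hardness by smooth choice}\label{app:LC}

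Nothing in this appendix is new. We include it so that the only hardness result we assume is the following textbook one.

A \emph{Label Cover} instance has disjoint sets $Y$ and $Z$ of left and right vertices, label sets $[l]$ and $[r]$, and a non-empty multiset $E$ of edges $(y,z,\pi)$ with $y\in Y$, $z\in Z$ and $\pi:[l]\to[r]$. An assignment $\sigma$ gives labels from $[l]$ to $Y$ and from $[r]$ to $Z$. It \emph{satisfies} the edge $(y,z,\pi)$ if $\pi(\sigma(y))=\sigma(z)$. The \emph{value} of the instance is the largest fraction of edges satisfied by one assignment.

\begin{theorem}[\cite{ALMSS,AS,Raz}]\label{thm:LC}
For every $\gamma>0$ there are $l,r$ such that it is NP-hard to distinguish Label Cover instances with label sets $[l],[r]$ of value $1$ from those of value less than $\gamma$.
\end{theorem}

An instance is \emph{$\delta$-smooth} if, for each non-isolated $y\in Y$, the map $\pi$ of a uniformly random edge at $y$ is $\delta$-smooth. The next lemma, and the idea of its proof, are due to Khot~\cite{Khot}.

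\begin{lemma}\label{lem:smoothLC}
For every $\delta>0$, Theorem~\ref{thm:LC} remains true for $\delta$-smooth instances.
\end{lemma}
\begin{proof}
Let $T=\lceil1/\delta\rceil$. Given an instance, we build a new one. Its left vertices are the tuples in $Y^T$. Its right vertices are the $T$-tuples with one entry in $Z$ and the others in $Y$. A label of a tuple is a tuple of labels of its entries, so the label sets have sizes $l^T$ and $rl^{T-1}$. For every $k\in[T]$ and every sequence of edges $e_s=(y_s,z_s,\pi_s)$, $s\in[T]$, add an edge
\[
\text{from }(y_1,\dots,y_T)\text{ to }(y_1,\dots,y_{k-1},z_k,y_{k+1},\dots,y_T).
\]
Its map applies $\pi_k$ to the $k$-th entry of a label and keeps the other entries.

For a random edge at a fixed left vertex, $k$ is uniform. Two distinct labels differ in some entry $s$ and can be merged only when $k=s$. So the new instance is $\delta$-smooth.

An assignment satisfying all old edges, applied entrywise, satisfies all new edges. Conversely, let $\sigma'$ satisfy at least a $\gamma$-fraction of the new edges. By averaging, fix $k$ and the $e_s$ with $s\ne k$ so that at least a $\gamma$-fraction of the choices of $e_k$ give a satisfied edge. Label each $v\in Y\cup Z$ with the $k$-th entry of $\sigma'(y_1,\dots,y_{k-1},v,y_{k+1},\dots,y_T)$. This satisfies all those $e_k$, so the old instance has value at least $\gamma$.
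\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Let $\delta,\gamma$ be as in the smooth choice condition, and take a $\delta$-smooth instance from Lemma~\ref{lem:smoothLC}. We apply the long code reduction, as in~\cite{BBKO}. Take a copy of $\A^l$ for each left vertex and a copy of $\A^r$ for each right vertex, and write $(v,x)$ for the element $x$ in the copy belonging to $v$. For every edge $(y,z,\pi)$ and every $x\in A^r$, where $A$ is the universe of $\A$, identify $(z,x)$ with $\bigl(y,(x_{\pi(1)},\dots,x_{\pi(l)})\bigr)$. The resulting structure $\I$ is computable in polynomial time, because $l$ and $r$ are constants.

If $\sigma$ satisfies all edges, then $(v,x)\mapsto x_{\sigma(v)}$ respects the identifications and is a homomorphism $\I\to\A$.

Suppose that $\I\to\B$. Restricting a homomorphism to the copies gives polymorphisms $f_v$ with $f_z=f_y^\pi$ for every edge $(y,z,\pi)$. Draw all labels independently, $\sigma(y)$ from $\lambda_{f_y}$ for $y\in Y$ and $\sigma(z)$ from $\mu_{f_z}$ for $z\in Z$. By the smooth choice condition, the expected fraction of satisfied edges at each non-isolated left vertex is at least $\gamma$. Hence the instance has value at least $\gamma$.
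\end{proof}

\section{Algorithms}\label{app:alg}

The algorithms below are known~\cite{BG,BGblend,FKOS}. The device of trying all cut points, which handles irrational thresholds, is from~\cite[Appendix D]{BK}. We use that linear programs over $\mathbb Q$ and systems of linear equations over $\mathbb Z$ can be solved in polynomial time~\cite{Schrijver}. We write $\mathbf 1[S]$ for the truth value of $S$.

\begin{proposition}\label{prop:alg}
Let $(\A,\B)$ be a Boolean template such that $\Pol(\A,\B)$ includes $\AT$, $\MAX$, $\MIN$, or $\THR_t$ for a real $0<t<1$. Then the search version of $\PCSP(\A,\B)$ is solvable in polynomial time.
\end{proposition}
\begin{proof}
Let $\I\to\A$ have universe $[n]$. Introduce an unknown $w_v$ for each $v\in[n]$. For each constraint $(v_1,\dots,v_k)\in R^{\I}$ introduce fresh unknowns $c_y$, $y\in R^{\A}$, and the equations
\[
\sum_y c_y=1,\qquad \sum_y c_y\,y=(w_{v_1},\dots,w_{v_k}).
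\]
A homomorphism $\I\to\A$ gives a solution with all unknowns in $\{0,1\}$.

For $\AT$, compute an integer solution. For each constraint, $(w_{v_1},\dots,w_{v_k})$ is then an alternating sum $y^1-y^2+\dots+y^{2m+1}$ of tuples from $R^{\A}$. Applying the alternating threshold to these tuples shows that $v\mapsto\mathbf 1[w_v>0]$ is a homomorphism to $\B$.

In the other cases we use rational solutions with all unknowns in $[0,1]$. For $\MAX$, apply the maximum to the tuples $y$ with $c_y>0$; it shows that $v\mapsto\mathbf 1[w_v>0]$ is a homomorphism to $\B$. For $\MIN$, the same holds for $v\mapsto\mathbf 1[w_v=1]$.

For $\THR_t$, suppose that a solution has $w_v\ne t$ for all $v$. There are arbitrarily large $N$ with $tN\notin\mathbb Z$. For such an $N$ and a given constraint, list $N$ tuples of $R^{\A}$ with frequencies close to the $c_y$. If $N$ is large, their average is on the same side of $t$ as $(w_{v_1},\dots,w_{v_k})$ in every entry. Applying the $N$-ary threshold function shows that $v\mapsto\mathbf 1[w_v>t]$ is a homomorphism to $\B$.

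It remains to find such a solution and round it. For each $v$, two linear programs yield a solution $w^v$ with $w^v_v\in\{0,1\}$; one of them is feasible by the promise. Consider the convex combinations
\[
w(\theta)=\frac{\sum_{v=1}^n\theta^v\,w^v}{\sum_{v=1}^n\theta^v},\qquad\theta\in[n^2+1].
\]
For fixed $u$, the equality $w(\theta)_u=t$ says that $\sum_v\theta^v(w^v_u-t)=0$. This polynomial in $\theta$ has degree at most $n$, and its coefficient of $\theta^u$ is non-zero. So some $\theta$ has $w(\theta)_u\ne t$ for all $u$. Rounding this $w(\theta)$ at $t$ is the same as rounding it at one of $0,w(\theta)_1,\dots,w(\theta)_n$. The algorithm tries all $\theta$ and all these cut points, and outputs a map that is a homomorphism to $\B$.
\end{proof}

\end{document}
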